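\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the exact sequence in KK-theory for amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\kb}{{\overline{k}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fima and Germain which computes the KK-theory of the full and vertex-reduced amalgamated free products of unital C*-algebras with conditional expectations, GNS-faithful or not. On a Toeplitz extension of the free product, the Julg--Valette element becomes a sum of two Cuntz pairs, one for each factor. The long exact sequence follows formally from this. The K-equivalence between the two free products is obtained from a rotation and a ping-pong argument.
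\end{abstract}

\maketitle

\section{Introduction}

\noindent The computation of the K-theory of free products began with J. Cuntz \cite{Cu82}, for full free products whose factors retract onto the amalgam, and with M. Pimsner and D. Voiculescu \cite{PV82}, for reduced crossed products by free groups. Pimsner \cite{Pi86} then settled the case of groups acting on trees. For more general C*-algebras, exact sequences were obtained by E. Germain \cite{Ge96,Ge97} and K. Thomsen \cite{Th03} by means of absorption theorems. Finally, P. Fima and E. Germain \cite{FG15} proved two theorems for any unital inclusions $i_k:B\to A_k$, $k=1,2$, of separable C*-algebras with conditional expectations. The full amalgamated free product $A_f$ is K-equivalent to its vertex-reduced quotient $A_v$, and the natural map from the cone of $B\to A_1\oplus A_2$ to the suspension of $A_f$ is a K-equivalence.

\medskip

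\noindent Their proof of the second theorem, which is the main one, builds an odd Kasparov module over the cone and computes its products with the Connes--Skandalis criterion and a series of homotopies. The extension to graphs of C*-algebras \cite{FG18} takes this theorem as an input. K. Hasegawa \cite{Ha16} found a simpler proof of the resulting exact sequences, written for GNS-faithful expectations. He embeds the reduced free product in a larger algebra, identifies the latter with a Cuntz--Pimsner algebra by gauge-invariant uniqueness, and applies the KK-theory of Pimsner algebras. In this note we prove both theorems of \cite{FG15}, in full generality, from the formal properties of KK-theory alone. Every Kasparov product that we compute has a homomorphism as one of its factors.

\medskip

\noindent Section 2 lists these formal properties and defines the two free products.

\medskip

\noindent Section 3 deals with the K-equivalence between $A_f$ and $A_v$. We use the rotation of \cite{Ha15,FG15}, which descends from \cite{Cu82,JV84,Ve04}. The delicate point is that the rotated representations factor through $A_v$. This was done with radial multipliers in \cite{FG15} and with a computation of cyclic subspaces in \cite{Ha15}. We observe instead that the rotation preserves a ping-pong decomposition. That such decompositions force factorization was discovered by Hasegawa \cite{Ha16}, through Cuntz--Pimsner algebras. We need only a graded case, which has an elementary proof.

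\medskip

\noindent The main theorem is proved in Section 4, where nothing from Section 3 is needed beyond the rotation itself. We follow the strategy of \cite{PV82,Pi86}: we show that a Toeplitz extension $\T$ of $A_f$ is K-equivalent to $A_1\oplus A_2$. The proof is short because the inverse consists of two explicit Cuntz pairs, whose sum telescopes to the Julg--Valette element (Lemma \ref{LemBeta}). As a consequence, for $A=A_f$ or $A=A_v$ and any separable C*-algebra $C$, the sequences
\[
\begin{array}{ccccc}
KK^0(C,B)&\longrightarrow&\bigoplus_k KK^0(C,A_k)&\longrightarrow&KK^0(C,A)\\
\uparrow&&&&\downarrow\\
KK^1(C,A)&\longleftarrow&\bigoplus_k KK^1(C,A_k)&\longleftarrow&KK^1(C,B)
\end{array}
\]
and
\[
\begin{array}{ccccc}
KK^0(B,C)&\longleftarrow&\bigoplus_k KK^0(A_k,C)&\longleftarrow&KK^0(A,C)\\
\downarrow&&&&\uparrow\\
KK^1(A,C)&\longrightarrow&\bigoplus_k KK^1(A_k,C)&\longrightarrow&KK^1(B,C)
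\end{array}
\]
are exact. The horizontal maps are induced by $(-i_1,i_2)$ and by the inclusions $j_k:A_k\to A$.

\section{Preliminaries}

\subsection{Notations and conventions}
The arguments of $KK$ are separable C*-algebras, and Hilbert modules are countably generated. We write $\LL_C(E)$ and $\K_C(E)$ for the adjointable and the compact operators on a Hilbert $C$-module $E$. An operator on a direct summand is extended by zero. For a unital inclusion $C\subset C'$, the map $T\mapsto T\ot1$ from $\LL_C(E)$ to $\LL_{C'}(E\ot_CC')$ is injective and preserves compactness, and \emph{we still write $T$ for $T\ot 1$}.

A homomorphism is a $*$-homomorphism, not necessarily unital, and its KK-class is denoted by the same letter. Kasparov products are written from right to left, like compositions. We use two standard facts \cite{Bl98,CS86}.
\begin{enumerate}
\item[(F1)] The corner embedding $C\to\K_C(C\oplus E)$ is invertible in KK-theory.
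\item[(F2)] An extension which is semisplit, i.e.\ has a completely positive contractive section, gives natural six-term exact sequences in both variables of $KK$.
\end{enumerate}
A class is invertible as soon as it induces isomorphisms on $KK(C,\cdot\,)$ for all $C$. Hence, by the five lemma, if two of the three maps in a morphism of semisplit extensions are invertible in KK-theory, then so is the third.

\subsection{Cuntz pairs}
For homomorphisms $\varphi,\psi:C\to\LL_{C'}(E)$, we write $\varphi\equiv\psi$ if $\varphi-\psi$ takes compact values. It suffices to check this on generators of $C$. Such a \emph{Cuntz pair} has a class $[\varphi,\psi]\in KK(C,C')$, given by the Kasparov module $\left(E\oplus E,\varphi\oplus\psi,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\right)$; see \cite[\S17.6]{Bl98}. The following rules hold.
\begin{enumerate}
\item[(P1)] The class is additive for direct sums and $[\varphi,\varphi]=0$. For a homomorphism $\theta:C\to C'=\K_{C'}(C')$ one has $[\theta,0]=\theta$.
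\item[(P2)] For homomorphisms $\theta$ into $C$ and $\theta'$ out of $C'$, one has $[\varphi,\psi]\circ\theta=[\varphi\theta,\psi\theta]$ and $\theta'\circ[\varphi,\psi]=[\varphi\ot_{\theta'}1,\psi\ot_{\theta'}1]$.
\item[(P3)] If $t\mapsto\varphi_t$ is pointwise norm continuous and $\varphi_t\equiv\psi$ for all $t$, then $[\varphi_t,\psi]$ does not depend on $t$.
\item[(P4)] If $\varphi\equiv\psi\equiv\chi$, then $[\varphi,\psi]+[\psi,\chi]=[\varphi,\chi]$.
\end{enumerate}
The first three are immediate from the definition of $KK$. For (P4), a scalar rotation of $E\oplus E$ and (P3) give $[\varphi\oplus\psi,\psi\oplus\chi]=[\psi\oplus\varphi,\psi\oplus\chi]$.

\subsection{The full and reduced amalgamated free products}
From now on $i_k:B\to A_k$, $k=1,2$, are unital inclusions of separable C*-algebras with conditional expectations $E_k:A_k\to B$. We put $A_k^\circ=\ker E_k$, $\kb=3-k$ and $A_f=A_1*_BA_2$. Thus two homomorphisms from $A_1$ and $A_2$ which agree on $B$ define a homomorphism from $A_f$. A \emph{reduced word} is a nonempty product whose letters are taken alternately from $A_1^\circ$ and $A_2^\circ$. Since $A_k=B+A_k^\circ$ and $BA_k^\circ B\subset A_k^\circ$, the reduced words and $B$ span a dense subspace of $A_f$.

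Let $K_k$ be the GNS module of $E_k$, with cyclic vector $\eta_k$. As a $B$-bimodule it is $\eta_kB\oplus K_k^\circ$, where $K_k^\circ=\overline{A_k^\circ\eta_k}$. So, if $N$ is a Hilbert module with a unital left action of $B$, then
\begin{equation}\label{EqInd}
N\oplus(K_k^\circ\ot_BN)=K_k\ot_BN
\end{equation}
carries a representation of $A_k$ which extends the action of $B$, and in which $A_k^\circ$ sends $N$ into $K_k^\circ\ot_BN$.

Let $X_k^0=\xi_kB$ be a copy of the bimodule $B$, with $\xi_k=1$, and let
\[
X_k^1=K_\kb^\circ,\qquad X_k^2=K_k^\circ\ot_BK_\kb^\circ,\qquad X_k^3=K_\kb^\circ\ot_BK_k^\circ\ot_BK_\kb^\circ,\qquad\dots
\]
We say that $X_k^n$ \emph{begins with} $k$ if $n$ is even, and with $\kb$ if $n$ is odd. Put $M_k=\bigoplus_{n\geq0}X_k^n$ and $M_k^\circ=\bigoplus_{n\geq1}X_k^n$. Applying \eqref{EqInd} to consecutive pairs of summands, we get two representations of $A_k$, which extend the left actions of $B$:
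\begin{align*}
r_k&\quad\text{on}\quad M_k^\circ=(X_k^1\oplus X_k^2)\oplus(X_k^3\oplus X_k^4)\oplus\cdots,\\
s_k&\quad\text{on}\quad M_\kb=(X_\kb^0\oplus X_\kb^1)\oplus(X_\kb^2\oplus X_\kb^3)\oplus\cdots.
\end{align*}
By construction, for $a\in A_k^\circ$,
\begin{equation}\label{EqCreation}
(r_k+s_k)(a)\,X_l^n\subset X_l^{n+1}\quad\text{whenever $X_l^n$ begins with $\kb$.}
\end{equation}
Let $\ell_k$ be the action of $A_k$ on $X_k^0\ot_BA_k=A_k$ by left multiplication. It takes compact values. Define $\pi_k:A_f\to\LL_{A_k}(M_k\ot_BA_k)$ by
\[
\pi_k|_{A_k}=\ell_k+r_k,\qquad \pi_k|_{A_\kb}=s_\kb .
\]

\begin{definition}[\cite{FG15}]
The \emph{vertex-reduced amalgamated free product} is $A_v=A_f/J$, where $J=\ker\pi_1\cap\ker\pi_2$. We denote the quotient map by $\lambda$.
\end{definition}

\noindent In \cite{FG15} the module $M_k\ot_BA_k$ is called $H_{k,k}$ or $H_{\kb,k}$, according to the way its summands are paired. The map $\EE_k:A_f\to A_k$, $\EE_k(x)=\langle\xi_k\ot1,\pi_k(x)(\xi_k\ot1)\rangle$, vanishes on $J$ and is the identity on $A_k$. In particular $A_k$ is a subalgebra of both $A_f$ and $A_v$.

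\section{K-equivalence of the full and vertex-reduced free products}

\begin{theorem}[\cite{FG15}]\label{ThmReduced}
The class of $\lambda$ is invertible in $KK(A_f,A_v)$.
\end{theorem}

\noindent We first describe the rotation, and then show that it passes to $A_v$.

\subsection{The rotation}
Let $M=M_1\oplus M_2$. Let $u\in\LL_B(M)$ be the symmetry which exchanges $\xi_1b$ and $\xi_2b$ for $b\in B$ and fixes $M_1^\circ\oplus M_2^\circ$. The unitaries
\[
u_t=\tfrac12(1+u)+\tfrac12e^{i\pi t}(1-u),\qquad t\in[0,1],
\]
join $1$ to $u$. They commute with the left action of $B$, and $u_t-1$ is compact.

The representation $r_k+s_k$ lives on $M\ominus X_k^0$. Hence the formulas
\[
\rho|_{A_1}=u(r_1+s_1)u,\qquad\rho|_{A_2}=r_2+s_2
\]
agree on $B$ and define a homomorphism $\rho:A_f\to\LL_B(M)$, which lives on $M\ominus X_2^0$. It is Voiculescu's free product representation. For $A=A_f$ or $A=A_v$, we define in the same way $\Phi_t:A_f\to\LL_A(M\ot_BA)$ by
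\[
\Phi_t|_{A_1}=u_t(\ell_1+r_1+s_1)u_t^*,\qquad\Phi_t|_{A_2}=\ell_2+r_2+s_2 .
\]
Let $L$ be the action of $A_f$ on $X_2^0\ot_BA=A$ by left multiplication.

\begin{lemma}\label{LemRotation}
The path $\Phi_t$ is pointwise norm continuous, and
\[
\Phi_t\equiv\rho,\qquad\Phi_0=\pi_1+\pi_2,\qquad\Phi_1=\rho+L .
\]
In particular $[\pi_1+\pi_2,\rho]=1$ in $KK(A_f,A_f)$.
\end{lemma}

\begin{proof}
The continuity and the three relations can be checked on $A_1$ and $A_2$. There they follow from the definitions, since $u_t-1$ and $\ell_k(a)$ are compact, $u\ell_1u=L|_{A_1}$ and $\ell_2=L|_{A_2}$. For $A=A_f$, (P3) and (P1) then give $[\pi_1+\pi_2,\rho]=[\rho+L,\rho]=1$.
\end{proof}

\noindent The class $[\pi_1+\pi_2,\rho]$ is the Julg--Valette element: for groups, $\pi_1+\pi_2$ and $\rho$ correspond to the vertices and to the edges of the Bass--Serre tree.

\subsection{Passing to the vertex-reduced free product}
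Call a unital representation of $A_f$ on a Hilbert space $H$ \emph{graded} if $H$ is an orthogonal sum of $B$-invariant subspaces $H_{n,k}$, for $n\geq0$ and $k=1,2$, such that
\[
A_k^\circ H_{n,\kb}\subset H_{n+1,k}.
\]

\begin{lemma}\label{LemPingPong}
A graded representation vanishes on $J$.
\end{lemma}

\begin{proof}
Put $H_k=\bigoplus_nH_{n,k}$ and $W_k=(A_kH_\kb)^\perp$. Then $W_k$ is $A_k$-invariant and contained in $H_k$. The algebra $A_f$ is the closed span of $A_k$ and of the elements $awa'$, where $a,a'\in A_k$ and $w$ is a reduced word whose first and last letters are in $A_\kb^\circ$. Such a word sends $H_k$ into $H_\kb$, so $\langle\zeta,awa'\zeta\rangle=0$ for $\zeta\in W_k$. By \eqref{EqCreation}, it also sends $X_k^0\ot_BA_k$ into $M_k^\circ\ot_BA_k$, so $\EE_k(awa')=0$. Therefore
\[
\langle\zeta,x\zeta\rangle=\langle\zeta,\EE_k(x)\zeta\rangle\qquad\text{for all }x\in A_f,\ \zeta\in W_k.
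\]
Taking $x=y^*y$ with $y\in J$, we see that $W_k$ lies in $N=\{\zeta\in H:J\zeta=0\}$. This subspace is closed and $A_f$-invariant, because $J$ is an ideal.

Set $H_{-1,k}=0$. A vector of $H_{n,k}$ is orthogonal to $H_\kb$, and to $A_k^\circ H_{m,\kb}$ for $m\neq n-1$. If it is also orthogonal to $A_k^\circ H_{n-1,\kb}$, then it belongs to $W_k$. Hence
\[
H_{n,k}\subset W_k+\overline{\operatorname{span}}\,A_k^\circ H_{n-1,\kb}.
\]
By induction on $n$, every $H_{n,k}$ lies in $N$.
\end{proof}

\begin{proposition}\label{PropFactor}
For $A=A_v$, every $\Phi_t$ vanishes on $J$.
\end{proposition}

\begin{proof}
Let $V_l$ be a Hilbert space with a faithful unital representation of $A_l$. Through $\pi_1$ and $\pi_2$, the algebra $A_v$ acts faithfully on $H=(M_1\ot_BV_1)\oplus(M_2\ot_BV_2)$. By \eqref{EqCreation} this representation is graded, with $H_{n,k}=X_l^n\ot_BV_l$ for the index $l$ such that $X_l^n$ begins with $k$.

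Since $H$ is faithful, $\Phi_t$ has the same kernel as the representation that it induces on $H'=(M\ot_BA_v)\ot_{A_v}H=M\ot_BH$. It is therefore enough to show that $H'$ is graded. Let $H'_{n,k}$ be the sum of the following subspaces:
\begin{itemize}
\item $X_1^0\ot_BH_{n,k}$ and $X_2^0\ot_BH_{n,k}$;
\item all $X_l^m\ot_BH_{n-m,i}$, for $1\leq m\leq n$ and $i,l\in\{1,2\}$, such that $X_l^m$ begins with $k$.
\end{itemize}
This is an orthogonal decomposition of $H'$ into $B$-invariant subspaces.

Let $a\in A_k^\circ$. One summand of $H'_{n,\kb}$ is $X_k^0\ot_BH_{n,\kb}$. On it $\Phi_0(a)$ acts as $\ell_k(a)$, and sends it into $X_k^0\ot_BH_{n+1,k}$. Every other summand has the form $X_l^m\ot_BH_{n-m,i}$, where $m\geq0$ and $X_l^m$ begins with $\kb$. By \eqref{EqCreation}, $\Phi_0(a)$ sends it into $X_l^{m+1}\ot_BH_{n-m,i}$. Thus $\Phi_0(a)H'_{n,\kb}\subset H'_{n+1,k}$. Finally, $u$ preserves each $H'_{n,k}$, hence so do $u_t$ and $u_t^*$. The same inclusion therefore holds for $\Phi_t(a)$, and Lemma \ref{LemPingPong} applies.
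\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmReduced}]
The homomorphisms $\pi_1$ and $\pi_2$ vanish on $J$ by definition. So does $\rho$, by Proposition \ref{PropFactor}, since $\Phi_1$ is the orthogonal sum of $\rho$ and $L$. Hence the pair $(\pi_1+\pi_2,\rho)$ on $M\ot_BA_f$ defines a class $\alpha\in KK(A_v,A_f)$, and $\alpha\circ\lambda=1$ by Lemma \ref{LemRotation}. On $M\ot_BA_v$ the whole path $\Phi_t$ is defined on $A_v$, so $\lambda\circ\alpha=[\Phi_0,\rho]=[\rho+L,\rho]=1$.
\end{proof}

\section{The long exact sequence}

\noindent Let $S=C_0(]-1,1[)$. Let $D$ be the algebra of those $f\in S\ot A_f$ which take values in $A_1$ on $]-1,0[$, in $B$ at $0$, and in $A_2$ on $]0,1[$. Let $j:D\to S\ot A_f$ be the inclusion.

\begin{theorem}[\cite{FG15}]\label{ThmMain}
The class of $j$ is invertible in $KK(D,S\ot A_f)$.
\end{theorem}

\noindent We construct an extension $\T$ of $A_f$ and show that it is K-equivalent to $A_1\oplus A_2$. The theorem will then follow from the five lemma.

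\subsection{The Toeplitz extension}
Let $P$ be the projection of $M$ onto $M_1$, and let $\K=\K_B(M_1)$. The projection $P$ commutes with $r_k$ and $s_k$, and $\rho|_{A_k}\equiv r_k+s_k$. So $P$ commutes with $\rho(A_f)$ modulo compact operators, and
\[
\T=\{(x,T)\in A_f\oplus\LL_B(M_1)\ :\ T-P\rho(x)P\in\K\}
\]
is a C*-algebra. Let $q$ and $\tau$ be its two coordinate maps. The extension
\begin{equation}\label{EqToeplitz}
0\longrightarrow\K\longrightarrow\T\overset{q}{\longrightarrow}A_f\longrightarrow0
\end{equation}
is semisplit, with section $x\mapsto(x,P\rho(x)P)$.

Among the representations $r_k$ and $s_k$, those which live in $M_1$ are $r_1$ and $s_2$. So we have homomorphisms $\sigma_k:A_k\to\T$ with $q\sigma_k=j_k$, given by
\[
\sigma_1(a)=(a,r_1(a)),\qquad\sigma_2(a)=(a,s_2(a)).
\]
Their images, together with $\K$, generate $\T$. Let $\iota:B\to\K\subset\T$ be the left action of $B$ on $X_1^0$. By (F1) it is invertible in $KK(B,\K)$. Since $r_1$ lives on $M_1^\circ$ and $s_2$ on $X_1^0\oplus M_1^\circ$, we have
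\begin{equation}\label{EqJump}
\sigma_1(A_1)\,\iota(B)=0\qquad\text{and}\qquad\sigma_2(b)=\sigma_1(b)+\iota(b)\quad\text{for }b\in B.
\end{equation}
In particular $\iota=\sigma_2\circ i_2-\sigma_1\circ i_1$ in $KK(B,\T)$.

The inverse of $(\sigma_1,\sigma_2)$ is obtained by inserting $\tau+\pi_2q$ between $(\pi_1+\pi_2)q$ and $\rho q$. Define
\begin{align*}
\beta_1&=[\pi_1q,\ \tau]\in KK(\T,A_1)&&\text{on the module }M_1\ot_BA_1,\\
\beta_2&=[\tau+\pi_2q,\ \rho q]\in KK(\T,A_2)&&\text{on the module }M\ot_BA_2.
\end{align*}
Here $\tau+\pi_2q$ is a homomorphism, because $\tau$ lives on $M_1$ and $\pi_2$ on $M_2$.

\begin{lemma}\label{LemBeta}
These are Cuntz pairs, and the following hold.
\begin{enumerate}
\item $\beta_k\circ\sigma_k=1$ and $\beta_k\circ\sigma_\kb=0$ for $k=1,2$.
\item $j_1\circ\beta_1+j_2\circ\beta_2=q$ in $KK(\T,A_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\K$ all four homomorphisms take compact values. Composing the two pairs with $\sigma_1$ and $\sigma_2$ gives
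\[
\begin{array}{c|cc}
&\sigma_1&\sigma_2\\[2pt]\hline\\[-9pt]
(\pi_1q,\ \tau)&(\ell_1+r_1,\ r_1)&(s_2,\ s_2)\\[3pt]
(\tau+\pi_2q,\ \rho q)&\big(r_1+s_1,\ u(r_1+s_1)u\big)&(\ell_2+r_2+s_2,\ r_2+s_2).
\end{array}
\]
Each entry is a Cuntz pair. As $\K$, $\sigma_1(A_1)$ and $\sigma_2(A_2)$ generate $\T$, the classes $\beta_k$ are well defined.

(1) By (P1), the two diagonal entries have class $1$ and the upper right entry has class $0$. The lower left entry has class $0$ by (P3), applied to the path $u_t(r_1+s_1)u_t^*$.

(2) Extend the coefficients to $A_f$, and add the trivial pair $(\pi_2q,\pi_2q)$ to the first pair. By (P4) and Lemma \ref{LemRotation},
\[
j_1\circ\beta_1+j_2\circ\beta_2=[\pi_1q+\pi_2q,\ \tau+\pi_2q]+[\tau+\pi_2q,\ \rho q]=[\pi_1+\pi_2,\rho]\circ q=q.\qedhere
\]
\end{proof}

\subsection{K-equivalence}
Let $\sigma\in KK(A_1\oplus A_2,\T)$ and $\beta\in KK(\T,A_1\oplus A_2)$ be the classes with components $\sigma_k$ and $\beta_k$. The next argument is a form of a trick of Pimsner \cite{Pi86}, also used in \cite{FG15}.

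\begin{proposition}\label{PropSigma}
The class $\sigma$ is invertible.
\end{proposition}

\begin{proof}
Lemma \ref{LemBeta} says that $\beta\circ\sigma=1$ and $q\circ(1-\sigma\circ\beta)=0$. By the exact sequence of \eqref{EqToeplitz} for $KK(\T,\cdot\,)$, there is $y\in KK(\T,B)$ such that
\[
1-\sigma\circ\beta=\iota\circ y=\sigma\circ(-i_1,i_2)\circ y .
\]
Hence $\sigma$ has a right inverse as well as a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Applying $\sigma_1$ on $]-1,0]$ and $\sigma_2$ on $[0,1[$ lifts a function $f\in D$ to $\T$, with a jump $\iota(f(0))$ at $0$. To remove the jump, let
\[
\widetilde D=\{(f,g)\in D\oplus C_0(]-1,0],B)\ :\ g(0)=f(0)\}
\]
and define $\widetilde\jmath:\widetilde D\to S\ot\T$ by
\[
\widetilde\jmath(f,g)(t)=\begin{cases}\sigma_1(f(t))+\iota(g(t))&\text{if }t\leq0,\\ \sigma_2(f(t))&\text{if }t\geq0.\end{cases}
\]
By \eqref{EqJump} this is a well-defined homomorphism. It fits in the commutative diagram
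\[
\begin{array}{ccccccccc}
0&\longrightarrow&C_0(]-1,0[,B)&\longrightarrow&\widetilde D&\longrightarrow&D&\longrightarrow&0\\
&&\downarrow&&\phantom{\scriptstyle\widetilde\jmath}\downarrow{\scriptstyle\widetilde\jmath}&&\phantom{\scriptstyle j}\downarrow{\scriptstyle j}\\
0&\longrightarrow&S\ot\K&\longrightarrow&S\ot\T&\longrightarrow&S\ot A_f&\longrightarrow&0.
\end{array}
\]
The rows are exact and semisplit; a section of the first is given by $g(t)=(1+t)f(0)$. The inclusions of $C_0(]-1,0[)$ and $C_0(]0,1[)$ in $S$ are homotopy equivalences, and we use them to identify these algebras in KK-theory. The left vertical map is then $1_S\ot\iota$, which is invertible. It remains to see that $\widetilde\jmath$ is invertible.

The map $(f,g)\mapsto g$ sends $\widetilde D$ onto the contractible algebra $C_0(]-1,0],B)$, and is split by $f(t)=g(-|t|)$. By (F2), the inclusion in $\widetilde D$ of its kernel
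\[
C_0(]-1,0[,A_1)\oplus C_0(]0,1[,A_2)
\]
is invertible. The restriction of $\widetilde\jmath$ to this kernel has class $1_S\ot\sigma$, which is invertible by Proposition \ref{PropSigma}. So $\widetilde\jmath$ is invertible, and so is $j$.
\end{proof}

\begin{corollary}
The natural map $D\to S\ot A_v$ is invertible in KK-theory, and the two six-term sequences of the introduction are exact for $A=A_f$ and for $A=A_v$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{ThmReduced} and \ref{ThmMain}. For the second, take the exact sequences of \eqref{EqToeplitz}, and replace $\K$ by $B$ using $\iota$ and $\T$ by $A_1\oplus A_2$ using $\sigma$. The maps become $\sigma^{-1}\circ\iota=(-i_1,i_2)$ and $q\circ\sigma=(j_1,j_2)$. By Theorem \ref{ThmReduced}, $A_f$ may then be replaced by $A_v$.
\end{proof}

\end{document}
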